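\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\real}{\operatorname{Re}}

\title[Trace convexity and Schwinger--Dyson equations]{Trace convex polynomials and the Schwinger--Dyson equations in several freely noncommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54, 60B20 (Primary); 47A63, 52A41, 03D35 (Secondary)}
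\keywords{trace convexity, matrix model, Schwinger--Dyson equations, matrix bootstrap, noncommutative polynomial}

\begin{document}

\begin{abstract}
Free polynomials whose trace is convex on matrices of every size are characterized by a factorization of a middle matrix. It follows that the Schwinger--Dyson equations of a uniformly convex multi-matrix model have exactly one solution, so that the matrix bootstrap converges for these models. Without convexity there can be solutions that are not limits of matrices. Trace convexity is undecidable in degree four and does not pass from matrices to tracial von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

The border vector--middle matrix method of \cite{BHM} is applied here to traces of free polynomials. The resulting certificate yields uniqueness for the Schwinger--Dyson equations, obtained in \cite{GMS06,GS} under perturbative or operator-theoretic hypotheses, for every uniformly convex polynomial matrix model. It is also shown that the description of trace convexity in one variable given in \cite{KMN} has no counterpart in several variables.

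Let $\bS_N^g$ denote the $g$-tuples of $N\times N$ hermitian matrices. Let $\Tr$ denote the trace and $\tr$ the normalized trace. The \df{matrix model} with \df{potential} $V$ is the probability measure $\mathbb P_N$ on $\bS_N^g$ with density proportional to
\[
 \exp(-N\Tr V(X)).
\]
As $N\to\infty,$ the normalized traces of words in $X$ asymptotically satisfy a system of quadratic equations, known as the Schwinger--Dyson or loop equations. The \df{matrix bootstrap} \cite{L,KZ} bounds these traces using only finitely many of the equations, together with positivity of a Hankel matrix. Its justification is analyzed for one matrix in \cite{KZ}.

For several matrices two basic questions arise. Do the equations have a unique solution when the model is convex? In general, does every solution come from matrices? To the best of our knowledge both were open. The answers are yes and no, respectively.

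\subsection{Free polynomials and tracial states}
Let $\C\langle x\rangle$ denote the polynomials in freely noncommuting hermitian variables $x_1,\dots,x_g,$ and put
\[
 \rho=x_1^2+\dots+x_g^2.
\]
A potential is a hermitian element of $\C\langle x\rangle.$ The notation $p\succeq q$ for polynomials means that $p-q$ is a sum of hermitian squares, and $\real p=\frac12(p+p^*).$ The \df{free difference quotient} and the \df{cyclic derivative} are defined on words by
\[
 \partial_j w=\sum_{w=ax_jb}a\otimes b,\qquad D_jw=\sum_{w=ax_jb}ba,
\]
and extended linearly. The tuple $DV=(D_1V,\dots,D_gV)$ is the gradient of $\Tr V.$

A \df{tracial state} is a linear functional $\tau$ on $\C\langle x\rangle$ such that
\begin{equation}\label{e:state}
 \tau(1)=1,\qquad \tau(p^*p)\ge0,\qquad \tau(pq)=\tau(qp)
\end{equation}
for all $p,q.$ No growth condition is imposed.

A \df{tracial von Neumann algebra} $(\cN,\tau)$ is a von Neumann algebra with a faithful normal tracial state. For tuples from $\cN$ write $\langle\alpha,\beta\rangle=\sum_j\tau(\beta_j^*\alpha_j),$ with corresponding norm $\|\cdot\|_2.$ The \df{law} of a hermitian tuple $X$ from $\cN$ is the tracial state $p\mapsto\tau(p(X)).$ A tracial state, or a tuple having it as its law, is \df{matricial} if it is a pointwise limit of laws of hermitian matrix tuples with uniformly bounded norms. Since the Connes embedding problem has a negative answer \cite{JNVWY}, not every tuple is matricial.

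\subsection{The Schwinger--Dyson equations}
A \df{solution} for the potential $V$ is a tracial state $\tau$ such that
\begin{equation}\label{e:SD}
 (\tau\otimes\tau)(\partial_jp)=\tau(p\,D_jV)
 \qquad(p\in\C\langle x\rangle,\ 1\le j\le g).
\end{equation}
Let $\cB_d(V)$ denote the set of linear functionals on the polynomials of degree at most $2d$ that satisfy all instances of \eqref{e:state} and \eqref{e:SD} involving only such polynomials. It is the feasible set of the bootstrap at level $d.$

\subsubsection{Convex potentials}
A potential $V$ is \df{trace convex} if $X\mapsto\Tr V(X)$ is convex on $\bS_N^g$ for every $N.$ It is \df{uniformly trace convex} if $V-\frac c2\rho$ is trace convex for some $c>0.$

Guionnet and Maurel-Segala \cite{GMS06} proved uniqueness of bounded solutions for small perturbations of the Gaussian potential. Guionnet and Shlyakhtenko \cite{GS} proved it when the gradient of $V$ satisfies an operator inequality on a large enough ball in every $C^*$-algebra. Another condition of operator type is used in \cite{DGS}. Jekel \cite{J} assumes convexity only on matrices and proves convergence of the model, under an upper bound on the Hessian that excludes polynomials of degree greater than two. The following theorem needs only convexity of the model itself.

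\begin{theorem}\label{t:unique}
If $V$ is uniformly trace convex, then
\begin{enumerate}[(i)]
\item there is exactly one solution $\tau_V$ for $V;$
\item $\tau_V$ is matricial, and if $X^{(N)}$ has distribution $\mathbb P_N,$ then almost surely $\tr p(X^{(N)})\to\tau_V(p)$ for every $p;$
\item the bootstrap converges; that is, for every $p,$
\[
 \lim_{d\to\infty}\ \sup\{|\varphi(p)-\tau_V(p)|:\varphi\in\cB_d(V)\}=0.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{t:unique} is proved in Section~\ref{s:convex}.

\subsubsection{Confining potentials}
A potential $V$ is \df{confining} if there are $c>0$ and $C\ge0$ such that
\begin{equation}\label{e:confining}
 \real\sum_j x_jD_jV\succeq c\rho-C.
\end{equation}
This is an algebraic form of the trapping condition of \cite{GMS22}. Uniformly trace convex potentials are confining (Corollary~\ref{c:confining}). Non-convex potentials can have many solutions already in one variable. In several variables they can have solutions unrelated to matrices.

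\begin{theorem}\label{t:spurious}
There exist a confining potential $V$ of degree six, a hermitian polynomial $B,$ and a solution $\tau$ for $V,$ such that $\tau(B)\le-\frac18$ while $\tr B(X)\ge0$ for every tuple $X$ of hermitian matrices. Thus $\tau$ is not matricial, and no level of the bootstrap for $V$ excludes it.
\end{theorem}

The proof is in Subsection~\ref{s:spurious}.

\subsection{Trace convexity}
Define scalars $h^{ij}_{ab},$ indexed by words $a,b,$ by
\[
 \partial_jD_iV=\sum_{a,b}h^{ij}_{ab}\,a\otimes b.
\]
Given hermitian tuples $X,Y,$ let $H(X,Y)$ act on $g$-tuples $\beta$ by
\[
 (H(X,Y)\beta)_i=\sum_{j,a,b}h^{ij}_{ab}\,a(X)\,\beta_j\,b(Y).
\]
Here either $X,Y,\beta$ come from one algebra, or $X\in\bS_n^g,$ $Y\in\bS_m^g$ and the $\beta_j$ are $n\times m$ matrices. In the second case the Hilbert--Schmidt inner product is used. In the first, telescoping each word gives
\begin{equation}\label{e:telescope}
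 DV(X)-DV(Y)=H(X,Y)(X-Y).
\end{equation}

Theorem~\ref{t:unique} rests on the following certificate. Note that in items \ref{i:c3} and \ref{i:c4} nothing is assumed about $X.$

\begin{theorem}\label{t:certificate}
For a potential $V$ of degree $\ell$ the following are equivalent.
\begin{enumerate}[(i)]
\item\label{i:c1} $V$ is trace convex.
\item\label{i:c2} $H(X,Y)$ is positive semidefinite for all $n,m$ and all $X\in\bS_n^g$ and $Y\in\bS_m^g.$
\item\label{i:c3} For each matricial tuple $Y$ in a tracial von Neumann algebra $(\cN,\tau)$ there is a positive semidefinite matrix $\Gamma$ with entries in $W^*(Y)$ such that
\[
 \langle H(X,Y)\beta,\beta\rangle=\tau(v\Gamma v^*)
\]
for all hermitian tuples $X$ and all tuples $\beta$ from $\cN.$ Here $v$ is the row with entries $w(X)\beta_j,$ for $1\le j\le g$ and words $w$ of length at most $\ell.$
\item\label{i:c4} If $X,Y$ are hermitian tuples in a tracial von Neumann algebra and $Y$ is matricial, then
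\[
 \langle DV(X)-DV(Y),X-Y\rangle\ge0.
\]
\end{enumerate}
\end{theorem}

The row $v$ is the \df{border vector} and $\Gamma$ is the \df{middle matrix}, in terminology going back to \cite{CHSY}. The proof, in Section~\ref{s:middle}, follows the plan of \cite[Section~2]{BHM}. An off-diagonal perturbation of a direct sum shows that $H$ is positive at two unrelated arguments, and $H$ is then factored using \cite{M}. The asymmetry between $X$ and $Y$ parallels Kirchberg's results on tensor products with the full $C^*$-algebra of a free group \cite{K}, though these are not used.

In one variable, Klep, McCullough and Nelson \cite{KMN} showed that a polynomial is trace convex if and only if its second directional derivative is a sum of hermitian squares and commutators. Such an identity forces convexity in every tracial von Neumann algebra. The next theorem rules out this certificate in several variables, along with every other finitely checkable one. It also shows that the hypothesis on $Y$ in Theorem~\ref{t:certificate}\ref{i:c4} cannot be dropped.

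\begin{theorem}\label{t:undecidable}
\mbox{}
\begin{enumerate}[(i)]
\item The set of trace convex potentials of degree four, in any number of variables and with coefficients in $\Q[i],$ is not recursively enumerable.
\item There are a uniformly trace convex potential $V$ of degree four and a tracial von Neumann algebra $(\cN,\tau)$ such that $X\mapsto\tau(V(X))$ is not convex on hermitian tuples from $\cN.$
\end{enumerate}
\end{theorem}

Theorem~\ref{t:undecidable} is proved in Subsection~\ref{s:undecidable}. Like Theorem~\ref{t:spurious}, it depends on \cite{JNVWY}. Undecidability of trace \emph{positivity} is due to Mehta, Slofstra and Zhao \cite{MSZ}. In contrast, polynomials that are convex in the positive semidefinite order have degree at most two \cite{HM}.

\begin{remark}\rm
The hypothesis in \cite{GS} is local, so Theorem~\ref{t:unique} does not contain the result proved there. Potentials that are trace convex, but not uniformly so, are not covered by Theorem~\ref{t:unique}.
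\end{remark}

\section{The middle matrix of a trace convex polynomial}\label{s:middle}

Positivity of $H$ is established in Subsection~\ref{s:hessian}. Subsection~\ref{s:factor} factors $H,$ with a bound that does not depend on the size of $Y.$ Theorem~\ref{t:certificate} is proved in Subsection~\ref{s:certproof}, and Subsection~\ref{s:confine} records a consequence.

\subsection{The Hessian at a direct sum}\label{s:hessian}

\begin{lemma}\label{l:hessian}
For $X\in\bS_n^g$ and $Y\in\bS_m^g$ the operator $H(X,Y)$ is hermitian. If $V$ is trace convex, then it is positive semidefinite.
\end{lemma}

\begin{proof}
Given a tuple $\beta$ of $n\times m$ matrices, let
\[
 Z_j=\begin{pmatrix}X_j&0\\0&Y_j\end{pmatrix},\qquad
 \widehat\beta_j=\begin{pmatrix}0&\beta_j\\\beta_j^*&0\end{pmatrix}.
\]
The derivative of $D_iV$ at $Z$ in the direction $\widehat\beta$ is $\sum h^{ij}_{ab}\,a(Z)\widehat\beta_jb(Z).$ This matrix is hermitian and block off-diagonal, and its $(1,2)$ block is $(H(X,Y)\beta)_i.$ Hence the Hessian of $\Tr V$ at $Z,$ applied to $\widehat\beta$ and $\widehat\alpha,$ equals
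\[
 2\real\sum_i\Tr\big(\alpha_i^*\,(H(X,Y)\beta)_i\big).
\]
This expression is symmetric in $\alpha,\beta,$ and $H(X,Y)$ is complex linear. Thus $H(X,Y)$ is hermitian. Taking $\alpha=\beta$ gives the second assertion.
\end{proof}

\subsection{Factorization}\label{s:factor}
McCullough's theorem \cite[Theorem~0.2]{M} says the following. If a matrix-valued polynomial of degree at most $2\ell$ is positive semidefinite at every tuple of hermitian matrices, then it equals $F^*F$ for a matrix-valued polynomial $F$ of degree at most $\ell.$

\begin{proposition}\label{p:factor}
Suppose Theorem~\ref{t:certificate}\ref{i:c2} holds. For each $r>0$ there is a constant $C_r$ with the following property. If $Y\in\bS_m^g$ and $\max_j\|Y_j\|\le r,$ then there is a positive semidefinite block matrix $\Gamma$ with $m\times m$ blocks such that $\|\Gamma\|\le C_r$ and
\begin{equation}\label{e:gram}
 \sum_{u^*w=a}\Gamma_{(j,w),(i,u)}=\sum_bh^{ij}_{ab}\,b(Y)
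\end{equation}
for all $i,j$ and all words $a.$ Here $u,w$ range over the words of length at most $\ell.$
\end{proposition}

\begin{proof}
Identify $g$-tuples of $n\times m$ matrices with $\C^g\otimes\C^m\otimes\C^n.$ Then $H(X,Y)$ is the value at $X$ of the matrix-valued polynomial
\[
 \sum_a\Big(\sum_{i,j,b}h^{ij}_{ab}\,E_{ij}\otimes b(Y)^T\Big)a,
\]
where the $E_{ij}$ are the matrix units of $M_g(\C).$ By hypothesis and \cite{M}, this polynomial is $F^*F$ with $F=\sum_{|w|\le\ell}F_ww.$ Let $G=(F_u^*F_w)_{u,w},$ viewed as a matrix with $m\times m$ blocks $G_{(i,u),(j,w)}.$ Let $\Gamma$ be the full transpose of $G.$ Then $\Gamma$ is positive semidefinite, $\|\Gamma\|=\|G\|,$ and $\Gamma_{(j,w),(i,u)}=(G_{(i,u),(j,w)})^T.$ Comparing the coefficients of $a$ and transposing gives \eqref{e:gram}.

To bound the norm, fix a hermitian matrix tuple $T$ and a unit vector $e$ such that the vectors $w(T)e,$ for $|w|\le\ell,$ are linearly independent \cite[Proposition~2.5]{BHM}. Let $\lambda>0$ be the least eigenvalue of their Gram matrix. For $\zeta\in\C^g\otimes\C^m,$
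\[
 \lambda\sum_w\|F_w\zeta\|^2\le\Big\|\sum_wF_w\zeta\otimes w(T)e\Big\|^2
 \le\|H(T,Y)\|\,\|\zeta\|^2.
\]
The norm $\|H(T,Y)\|$ is bounded in terms of $V,$ $T$ and $r$ alone, and $\|G\|\le\sum_w\|F_w\|^2.$
\end{proof}

\subsection{Proof of Theorem~\ref{t:certificate}}\label{s:certproof}

\begin{proof}[Proof of Theorem~\ref{t:certificate}]
Lemma~\ref{l:hessian} shows that \ref{i:c1} implies \ref{i:c2}. Equation~\eqref{e:telescope} shows that \ref{i:c3} implies \ref{i:c4}. Applied to matrices, \ref{i:c4} says that the gradient of $\Tr V$ is monotone, which is \ref{i:c1}.

Assume \ref{i:c2} and let $Y$ be matricial. Choose uniformly bounded matrix tuples $Y^{(n)}$ whose laws converge to that of $Y.$ Sending $Y$ to the class of $(Y^{(n)})_n$ identifies $W^*(Y),$ with its trace, with a von Neumann subalgebra of a tracial ultraproduct $\mathcal M$ of matrix algebras.

The matrices $\Gamma^{(n)}$ that Proposition~\ref{p:factor} assigns to $Y^{(n)}$ are uniformly bounded. They therefore define a positive semidefinite matrix over $\mathcal M$ satisfying \eqref{e:gram}. Apply to each entry the trace-preserving conditional expectation of $\mathcal M$ onto $W^*(Y).$ This map is completely positive and fixes the right side of \eqref{e:gram}. The result is a positive semidefinite matrix $\Gamma$ over $W^*(Y)\subseteq\cN$ satisfying \eqref{e:gram}.

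Finally, for $X$ and $\beta$ from $\cN,$
\begin{align*}
 \langle H(X,Y)\beta,\beta\rangle
 &=\sum_{i,j,a,b}h^{ij}_{ab}\,\tau\big(\beta_i^*a(X)\beta_jb(Y)\big)\\
 &=\sum_{i,j,u,w}\tau\big((u(X)\beta_i)^*\,w(X)\beta_j\,\Gamma_{(j,w),(i,u)}\big)
 =\tau(v\Gamma v^*).\qedhere
\end{align*}
\end{proof}

\subsection{Confinement}\label{s:confine}

\begin{corollary}\label{c:confining}
A uniformly trace convex potential is confining.
\end{corollary}

\begin{proof}
Suppose $V_0=V-\frac c2\rho$ is trace convex and let $H_0$ be associated with $V_0.$ Take $Y=0\in\bS_1^g.$ By Lemma~\ref{l:hessian} and \cite{M}, the $g\times g$ matrix polynomial $H_0(x,0)$ equals $F^*F$ for some $F.$ Let $b_j=D_jV(0)\in\mathbb R$ and view $x$ as a column. By \eqref{e:telescope},
\[
 \sum_jx_jD_jV=c\rho+\sum_jb_jx_j+(Fx)^*(Fx)
 \succeq\frac c2\rho-\frac1{2c}\sum_jb_j^2.\qedhere
\]
\end{proof}

\section{Solutions of the Schwinger--Dyson equations}\label{s:convex}

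In this section $V$ is confining, with constants $c,C$ as in \eqref{e:confining}. Subsection~\ref{s:bounds} bounds the moments of solutions and Subsection~\ref{s:model} produces a matricial solution. Subsection~\ref{s:langevin} attaches a stationary process to each solution. These steps adapt arguments from \cite{GMS06,GMS22,BS01,GS}. Convexity enters only in Subsection~\ref{s:uniqueproof}.

\subsection{Moment bounds}\label{s:bounds}
A \df{tracial state of level $d$} is a functional $\varphi$ on the polynomials of degree at most $2d$ satisfying \eqref{e:state} there. When defined, let
\[
 \mu_k=\varphi(\rho^k),\qquad
 \delta_\varphi(j,p)=(\varphi\otimes\varphi)(\partial_jp)-\varphi(p\,D_jV).
\]
If $s,s'\succeq0$ and the level is high enough, then $\varphi(ss')\ge0,$ because $\varphi(p^*pq^*q)=\varphi((pq^*)^*pq^*).$ Consequently the Cauchy--Schwarz inequality applies to the form
\begin{equation}\label{e:form}
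 (p,q)\mapsto\varphi(s\,p\,s'q^*).
\end{equation}
Powers of $\rho$ and of $x_j^2$ are sums of hermitian squares.

Item (i) below is a tracial H\"older inequality of the kind used in \cite{KSV}.

\begin{lemma}\label{l:moments}
Let $A=(C+g+2)/c.$ For each $k,$ every tracial state $\varphi$ of sufficiently high level satisfies
\begin{enumerate}[(i)]
\item $|\varphi(w)|\le\mu_k$ for all words $w$ of length $2k;$
\item $\displaystyle\mu_{k+1}\le A\sum_{i=0}^k\mu_i\mu_{k-i}-\frac1c\sum_j\real\delta_\varphi(j,\rho^kx_j).$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $k\ge1$ and that the maximum of $|\varphi(w)|$ over words of length $2k$ is positive. Among the maximizers, choose one whose longest cyclic run $x_j^r$ of a single letter is as long as possible. Suppose $r<2k.$ After a rotation, $w=uv,$ where $u,v$ have length $k$ and $v$ begins with $x_j^{\min(r,k)}.$ Since $|\varphi(uv)|^2\le\varphi(uu^*)\varphi(v^*v),$ the word $v^*v$ is also a maximizer. It has a longer run, a contradiction. Thus the maximum is $\varphi(x_j^{2k})$ for some $j.$

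Let $b_i=\varphi(\rho^ix_j^{2(k-i)}).$ Since $\rho\succeq x_j^2,$ we have $0<b_0\le b_1.$ For $0<i<k,$ use \eqref{e:form} with $s=\rho^{i-1}$ and $s'=x_j^{2(k-i-1)}$ and the pair $\rho,x_j^2.$ It gives $b_i^2\le b_{i-1}b_{i+1}.$ Hence $b_0\le b_1\le\dots\le b_k=\mu_k.$

(ii) By \eqref{e:confining},
\[
 c\mu_{k+1}-C\mu_k\le\real\sum_j\varphi(\rho^kx_jD_jV).
\]
Next,
\[
 \partial_j(\rho^kx_j)=\rho^k\otimes1+
 \sum_{i+l=k-1}\big(\rho^i\otimes x_j\rho^lx_j+\rho^ix_j\otimes\rho^lx_j\big).
\]
Here $\sum_j\varphi(x_j\rho^lx_j)=\mu_{l+1},$ and \eqref{e:form} gives $\sum_j|\varphi(\rho^ix_j)|^2\le\mu_i\mu_{i+1}.$ Therefore
\[
 \sum_j|\varphi(\rho^ix_j)\varphi(\rho^lx_j)|\le\tfrac12(\mu_i\mu_{l+1}+\mu_{i+1}\mu_l).
\]
Altogether,
\[
 \Big|\sum_j(\varphi\otimes\varphi)(\partial_j(\rho^kx_j))\Big|\le(g+2)\sum_{i=0}^k\mu_i\mu_{k-i},
\]
and (ii) follows.
\end{proof}

Put $R=2\sqrt A.$

\begin{lemma}\label{l:compact}
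Suppose $\varphi_n$ are tracial states whose levels tend to infinity, and $\delta_{\varphi_n}(j,p)\to0$ for all $j,p.$ Then
\[
 \limsup_n|\varphi_n(w)|\le R^{|w|}
\]
for every word $w.$ Hence every subsequence has a pointwise convergent subsequence, and the limits are solutions.

Moreover, every solution is the law of a tuple $X$ in a tracial von Neumann algebra with $\|X_j\|\le R.$
\end{lemma}

\begin{proof}
Lemma~\ref{l:moments}(ii) and induction bound $\limsup_n\varphi_n(\rho^k)$ by $A^k$ times the $k$-th Catalan number, and so by $R^{2k}.$ The first claim now follows from Lemma~\ref{l:moments}(i) and $|\varphi(w)|^2\le\varphi(w^*w).$

Applied to a constant sequence, it gives $|\tau(w)|\le R^{|w|}$ for each solution $\tau.$ By repeated use of Cauchy--Schwarz,
\[
 \tau(p^*x_j^2p)\le\tau(p^*p)^{1-2^{-n}}\,\tau\big(p^*x_j^{2^{n+1}}p\big)^{2^{-n}}.
\]
Letting $n\to\infty$ shows that $x_j$ has norm at most $R$ in the GNS representation of $\tau.$
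\end{proof}

\subsection{The matrix model}\label{s:model}
Integrating the trace of \eqref{e:confining} along rays shows that $\exp(-N\Tr V)$ has Gaussian decay. Thus $\mathbb P_N$ is defined. Let $X^{(N)}$ have distribution $\mathbb P_N$ and let $\varphi_N$ be its (random) law. A \df{trace polynomial} is a polynomial in the quantities $\tr w(X).$

\begin{proposition}\label{p:model}
The expectation of each trace polynomial in $X^{(N)}$ is bounded in $N.$ Almost surely, $(\varphi_N)$ satisfies the hypothesis of Lemma~\ref{l:compact} and all of its limit points are matricial solutions.
\end{proposition}

\begin{proof}
Fix $j$ and a hermitian $p,$ and write $\delta=\delta_{\varphi_N}(j,p).$ Consider the vector field on $\bS_N^g$ with $j$-th entry $p(X)$ and other entries zero. Its divergence is $N^2(\tr\otimes\tr)(\partial_jp).$ The derivative of $N\Tr V$ along it is $N^2\tr(p\,D_jV).$ Integration by parts gives
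\begin{equation}\label{e:parts}
 N^2\,\E[\delta\,\Phi]=-\E[\Phi']
\end{equation}
for each trace polynomial $\Phi.$ Here $\Phi'$ is the derivative of $\Phi$ along the field. It is a trace polynomial that does not depend on $N.$

Taking $\Phi=1$ and using linearity, $\E\,\delta_{\varphi_N}(j,p)=0$ for all $p.$ For matrices $\mu_i\mu_{k-i}\le\mu_k,$ so Lemma~\ref{l:moments}(ii) gives
\[
 \E\mu_{k+1}\le A(k+1)\,\E\mu_k.
\]
By H\"older's inequality each trace polynomial is dominated by a multiple of $1+\mu_k$ for some $k.$ The first assertion follows.

Taking $\Phi=\delta$ in \eqref{e:parts} now gives $\E\,\delta^2=O(N^{-2}).$ Thus, almost surely, $\delta_{\varphi_N}(j,p)\to0$ for all $j$ and $p.$

It remains to see that limit points are matricial. Let $f(t)$ be the point of $[-R-1,R+1]$ nearest to $t.$ For $2k\ge q\ge1,$
\[
 \tr\big|X^{(N)}_j-f(X^{(N)}_j)\big|^q\le(R+1)^{q-2k}\,\varphi_N(x_j^{2k}).
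\]
Let $N\to\infty$ and then $k\to\infty.$ By Lemma~\ref{l:compact} the left side tends to zero. By H\"older's inequality, the laws of the uniformly bounded tuples $(f(X_j^{(N)}))_j$ have the same limit points as $(\varphi_N).$
\end{proof}

\subsection{The free Langevin equation}\label{s:langevin}
Let $S_t$ be a $g$-tuple of free Brownian motions in $(\cN,\tau).$ In particular $\|S_{j,t}-S_{j,s}\|=2|t-s|^{1/2}.$ Given a hermitian tuple $X_0$ free from $(S_t),$ consider
\begin{equation}\label{e:langevin}
 X_t=X_0+\sqrt2\,S_t-\int_0^tDV(X_s)\,ds.
\end{equation}
The free It\^o formula \cite{BS98,BS01} says that the laws $\varphi_t$ of a norm continuous adapted solution satisfy
\begin{equation}\label{e:ito}
 \frac d{dt}\varphi_t(p)=\sum_j\big[(\varphi_t\otimes\varphi_t)(\partial_jD_jp)-\varphi_t(D_jp\,D_jV)\big].
\end{equation}

\begin{proposition}\label{p:stationary}
If the law of $X_0$ is a solution for $V,$ then \eqref{e:langevin} has a norm continuous solution for all $t\ge0,$ and each $X_t$ has the same law as $X_0.$
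\end{proposition}

\begin{proof}
The entries of $X_0$ have norm at most $R.$ Picard iteration gives an adapted solution with entries of norm at most $r=R+1$ on an interval $[0,T],$ where $T$ depends only on $V$ and $R.$ Let $\ell$ be the degree of $V$ and let
\[
 e_k(t)=\max_{|w|\le k}\,(2r)^{-|w|}\,|\varphi_t(w)-\varphi_0(w)|\le2.
\]
By \eqref{e:SD}, the right side of \eqref{e:ito} vanishes at $t=0.$ We estimate its change when $p$ is a word $w$ of length $n\le k.$

The polynomials $D_jw$ together contain $n$ words. Applying $\partial_j$ to one of these produces tensors $a\otimes b$ with $|a|+|b|=n-2,$ at most one for each value of $|a|.$ For such a tensor,
\[
 |\varphi_t(a)\varphi_t(b)-\varphi_0(a)\varphi_0(b)|\le(2r)^{n-2}\big(2^{-|a|}+2^{-|b|}\big)e_k(t).
\]
So the first terms in \eqref{e:ito} change by at most $4n(2r)^ne_k(t)$ in total. The second terms change by at most a constant times $n(2r)^ne_{k+\ell}(t).$ Hence there is a constant $C',$ depending only on $V$ and $R,$ such that
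\[
 e_k(t)\le C'k\int_0^te_{k+\ell}(s)\,ds.
\]
Iterating $n$ times gives $e_k(t)\le2\binom{n+k-1}{n}(C'\ell t)^n.$ Shrink $T$ so that $C'\ell T<1.$ Then $e_k=0$ on $[0,T]$ for every $k.$

Thus $X_T$ has the law of $X_0.$ Since the trace is faithful, its entries have norm at most $R.$ It is free from the increments $S_{T+t}-S_T,$ so the argument can be repeated with the same $T.$
\end{proof}

\subsection{Proof of Theorem~\ref{t:unique}}\label{s:uniqueproof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
Choose $c_0>0$ such that $V-\frac{c_0}2\rho$ is trace convex. By Corollary~\ref{c:confining}, the results of this section apply to $V.$ Proposition~\ref{p:model} provides a matricial solution $\tau_V.$ Let $\sigma$ be any solution.

By Lemma~\ref{l:compact} and a free product construction, there is a tracial von Neumann algebra containing a tuple $X_0$ with law $\sigma,$ a tuple $Y_0$ with law $\tau_V,$ and a free Brownian motion $S_t$ free from both. Let $X_t$ and $Y_t$ solve \eqref{e:langevin} with these initial values and the same $S_t.$ By Proposition~\ref{p:stationary}, $X_t$ has law $\sigma$ and $Y_t$ has law $\tau_V$ for all $t.$ In particular, $Y_t$ is matricial.

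The difference $X_t-Y_t$ is continuously differentiable. Theorem~\ref{t:certificate}\ref{i:c4}, applied to $V-\frac{c_0}2\rho,$ gives
\[
 \frac d{dt}\|X_t-Y_t\|_2^2=-2\langle DV(X_t)-DV(Y_t),X_t-Y_t\rangle\le-2c_0\|X_t-Y_t\|_2^2.
\]
So $\|X_t-Y_t\|_2\to0.$ Both tuples stay bounded in norm, and hence for each $p,$
\[
 \sigma(p)-\tau_V(p)=\tau\big(p(X_t)-p(Y_t)\big)\longrightarrow0.
\]
This proves (i).

By (i) and Lemma~\ref{l:compact}, every sequence satisfying the hypothesis of that lemma converges to $\tau_V.$ Applying this to the sequence in Proposition~\ref{p:model} gives (ii). Applying it to arbitrary $\varphi_d\in\cB_d(V)$ gives (iii).
\end{proof}

\section{Polynomials from nonlocal games}\label{s:games}

Theorems~\ref{t:spurious} and \ref{t:undecidable} are proved in this section. Both use the polynomial constructed in Subsection~\ref{s:B}.

\subsection{The polynomial of a game}\label{s:B}
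A \df{game} with $k$ questions and $m$ answers is an array
\[
 \gamma_{qrab}=\pi(q,r)\,\chi(q,r,a,b)\qquad(1\le q,r\le k,\ \ 1\le a,b\le m),
\]
where $\pi$ is a rational probability distribution and $\chi$ takes values in $\{0,1\}.$ A \df{strategy} consists of projective measurements $(P_{qa})_a$ and $(Q_{rb})_b$ in some $M_n(\C),$ one for each $q$ and each $r,$ and a matrix $y$ with $\tr y^*y=1.$ Its \df{value} is
\[
 \sum\gamma_{qrab}\tr(y^*P_{qa}\,y\,Q_{rb}).
\]
This is the usual definition, with $\C^n\otimes\C^n$ identified with $M_n(\C).$ The choice $y=I$ is the maximally entangled state.

\begin{theorem}[\cite{JNVWY}]\label{t:mip}
There is an algorithm that assigns a game to each Turing machine, with the following properties. If the machine halts, then some strategy with $y=I$ has value $1.$ If it does not halt, then every strategy has value at most $\frac12.$
\end{theorem}

The choice $y=I$ is possible because the perfect strategies in \cite{JNVWY} are synchronous; see \cite{PSSTW}.

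Given a game, introduce hermitian variables $x_q,x'_r$ and non-hermitian variables $y_0,y_{qa},y'_{rb}.$ The latter stand for their hermitian real and imaginary parts. Let $z_1,\dots,z_g$ list all the resulting hermitian variables, so that now $\rho=\sum z_j^2.$ Write $|p|^2=p^*p,$ let $K=45m^6,$ and define
\begin{align*}
 \Delta&=\sum_{q,a}|(x_q-a)y_{qa}|^2+\sum_{r,b}|y'_{rb}(x'_r-b)|^2\\
 &\qquad+\sum_q\Big|y_0-\sum_ay_{qa}\Big|^2+\sum_r\Big|y_0-\sum_by'_{rb}\Big|^2,\\
 B&=\tfrac34|y_0|^2-\real\sum\gamma_{qrab}\,(y'_{rb})^*y_{qa}+K\Delta.
\end{align*}
Thus $B$ is hermitian, has degree four, and is homogeneous of degree two in the $y$ variables.

\begin{lemma}\label{l:B}
Let $B$ come from the game of a Turing machine.
\begin{enumerate}[(i)]
\item If the machine halts, then $\tr B(Z)=-\frac14$ for some hermitian matrix tuple $Z$ with $\|Z_j\|\le m.$
\item If it does not halt, then $\tr B(Z)\ge0$ for every hermitian matrix tuple $Z.$
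\end{enumerate}
\end{lemma}

\begin{proof}
(i) From a strategy of value $1$ with $y=I,$ set
\[
 x_q=\sum_aaP_{qa},\quad x'_r=\sum_bbQ_{rb},\quad y_0=I,\quad y_{qa}=P_{qa},\quad y'_{rb}=Q_{rb}.
\]
Then $\Delta=0$ and $\tr B=\frac34-1.$

(ii) Substitute matrices for the variables and let $\varepsilon=(\tr\Delta)^{1/2}.$ Partition $\mathbb R$ into $m$ intervals according to the nearest point of $\{1,\dots,m\}.$ Let $P_{qa}$ and $Q_{rb}$ be the corresponding spectral projections of $x_q$ and $x'_r.$ Then
\[
 \|(I-P_{qa})y_{qa}\|_2\le2\|(x_q-a)y_{qa}\|_2\le2\varepsilon.
\]
Since
\[
 P_{qa}y_0-y_{qa}=P_{qa}\Big(y_0-\sum_{a'}y_{qa'}\Big)+\sum_{a'\ne a}P_{qa}y_{qa'}-(I-P_{qa})y_{qa},
\]
it follows that $\|P_{qa}y_0-y_{qa}\|_2\le\eta,$ where $\eta=3m\varepsilon.$ Likewise $\|y_0Q_{rb}-y'_{rb}\|_2\le\eta.$

Every strategy has value at most $\frac12,$ and $\sum\gamma_{qrab}\le m^2.$ Therefore
\begin{align*}
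 \real\sum\gamma_{qrab}\tr\big((y'_{rb})^*y_{qa}\big)
 &\le\tfrac12\|y_0\|_2^2+m^2\big(2\eta\|y_0\|_2+\eta^2\big)\\
 &\le\tfrac34\|y_0\|_2^2+5m^4\eta^2
 =\tfrac34\|y_0\|_2^2+K\varepsilon^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{t:spurious}}\label{s:spurious}

\begin{proof}[Proof of Theorem~\ref{t:spurious}]
We first assign a potential to each Turing machine. Let $\nu_0$ be the Gaussian matrix model on $\bS_N^g,$ with potential $\rho/2,$ and let $G$ have distribution $\nu_0.$ For every $N$ one has $\E\tr G_j^6\le15.$ By H\"older's inequality, one can therefore compute from the game rational numbers $\varepsilon,t\in(0,1)$ such that $W=B+\varepsilon\rho^3$ satisfies
\begin{equation}\label{e:noise}
 \E\tr W(Z+\sqrt t\,G)\le\tr B(Z)+\tfrac1{16}
\end{equation}
for all $N$ and all $Z\in\bS_N^g$ with $\|Z_j\|\le m.$ Put
\[
 \lambda=16g(m^2+1/t),\qquad V=\lambda W+\rho/2.
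\]

The potential $V$ is confining. Indeed,
\[
 \sum_jz_jD_j(\rho^3)=3\rho^3+3\sum_jz_j\rho^2z_j.
\]
Since $\real\sum_jz_jD_jB$ has degree at most four, there is a $C_1$ with
\[
 \real\sum_jz_jD_jB\succeq-C_1\Big(1+\rho+\sum_jz_j\rho z_j\Big).
\]
For every $s>0,$
\[
 \sum_jz_j\rho^2z_j\succeq2s\sum_jz_j\rho z_j-s^2\rho,\qquad
 \rho^3\succeq3s^2\rho-2s^3.
\]
Using the first inequality with a large $s,$ and then the second with a larger one, gives \eqref{e:confining}.

Next we claim that, if the machine halts, then some solution $\tau$ for $V$ has $\tau(B)\le-\frac18.$ Let $N$ be a multiple of the size of the tuple in Lemma~\ref{l:B}(i), and let $Z\in\bS_N^g$ be a direct sum of copies of that tuple. Let $\nu$ be the distribution of $Z+\sqrt t\,G.$ Its relative entropy with respect to $\nu_0$ is
\[
 \operatorname{Ent}(\nu|\nu_0)=\frac{N^2}2\big(\tr\rho(Z)+g(t-1-\log t)\big)\le\frac{\lambda N^2}{32}.
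\]
The density of $\mathbb P_N$ with respect to $\nu_0$ is proportional to $\exp(-\lambda N^2\tr W).$ Hence $\mathbb P_N$ minimizes $\lambda N^2\int\tr W\,d\nu'+\operatorname{Ent}(\nu'|\nu_0)$ over probability measures $\nu'.$ Relative entropy is nonnegative, so \eqref{e:noise} gives
\[
 \int\tr B\,d\mathbb P_N\le\int\tr W\,d\mathbb P_N\le-\frac14+\frac1{16}+\frac1{32}=-\frac5{32}.
\]
Suppose every solution had $\tau(B)>-\frac18.$ By Proposition~\ref{p:model}, $\liminf\tr B(X^{(N)})\ge-\frac18$ almost surely. These random variables are bounded in $L^2,$ so the same lower bound would hold for the limit inferior of their expectations. This contradiction proves the claim.

Let $\mathcal T$ be the set of machines for which every solution has $\tau(B)>-\frac18.$ By Lemma~\ref{l:compact}, a machine is in $\mathcal T$ if and only if, for some $d\ge2,$ no $\varphi\in\cB_d(V)$ has $\varphi(B)\le-\frac18.$ For fixed $d$ this is a first order statement about real numbers with rational parameters, and so it is decidable by Tarski's theorem. Thus $\mathcal T$ is recursively enumerable.

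By the claim, $\mathcal T$ consists of machines that do not halt. The set of all such machines is not recursively enumerable, so one of them lies outside $\mathcal T.$ For that machine there is a solution with $\tau(B)\le-\frac18,$ while Lemma~\ref{l:B}(ii) gives $\tr B\ge0$ on all matrix tuples.
\end{proof}

\subsection{From separate to joint convexity}\label{s:undecidable}
The trace of $B$ is always convex in the $x$ variables. It is convex in the $y$ variables exactly when it is nonnegative. In the commutative setting, Ahmadi, Olshevsky, Parrilo and Tsitsiklis \cite{AOPT} turn separate convexity of a biquadratic form into joint convexity by adding large quartic terms. Their device works for $B$ because in each of its words, read cyclically, the $x$ variables are adjacent. Let $L=2Km^3$ and
\[
 U=B+L\sum_x(x^2+x^4)+L\sum_y(y^*y)^2,
\]
where $x$ runs over the $x_q$ and $x'_r,$ and $y$ runs over the $y_{qa}$ and $y'_{rb}.$

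\begin{proposition}\label{p:joint}
Let $(\cN,\tau)$ be a tracial von Neumann algebra. The function $\tau\circ U$ is convex on hermitian tuples from $\cN$ if and only if $\tau\circ B$ is nonnegative on them.
\end{proposition}

\begin{proof}
Consider second derivatives at a point $(x,y)$ in a direction $(\xi,\zeta),$ where $\xi$ perturbs the $x$ variables and $\zeta$ the $y$ variables. At $y=0$ and $\xi=0$ the second derivative of $\tau\circ U$ is $2\tau(B(x,\zeta)).$ This proves necessity.

Now suppose $\tau\circ B\ge0.$ In the second derivative of $\tau\circ B,$ the terms quadratic in $\zeta$ sum to $2\tau(B(x,\zeta))\ge0,$ and those quadratic in $\xi$ are squares of norms. Mixed terms come only from the first two sums in $\Delta.$ Dropping subscripts, the summand $|(x-a)y|^2$ contributes
\[
 4K\real\tau\big((\xi(x-a)+(x-a)\xi)\,\zeta y^*\big).
\]
Since $\|\xi x\|_2=\|x\xi\|_2,$ its absolute value is at most
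\[
 8K\big(\|x\xi\|_2+m\|\xi\|_2\big)\|\zeta y^*\|_2
 \le K\big(4\|x\xi\|_2^2+4m^2\|\xi\|_2^2+8\|\zeta y^*\|_2^2\big).
\]
Each $x_q$ occurs in $m$ such summands and each $y_{qa}$ in one.

On the other hand, the second derivatives of $\tau(x^2),$ $\tau(x^4)$ and $\tau((y^*y)^2)$ are, respectively, $2\|\xi\|_2^2,$
\[
 8\|x\xi\|_2^2+4\tau(x\xi x\xi)\ge4\|x\xi\|_2^2,
\]
and
\[
 2\|y^*\zeta+\zeta^*y\|_2^2+4\|\zeta y^*\|_2^2\ge4\|\zeta y^*\|_2^2.
\]
After multiplication by $L=2Km^3$ they dominate the mixed terms. The primed variables are handled in the same way, with $(y'_{rb})^*$ in place of $y_{qa},$ because $\tau((y^*y)^2)=\tau((yy^*)^2).$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undecidable}]
The potential $U$ has degree four and coefficients in $\Q[i],$ and it is computable from the machine. By Lemma~\ref{l:B} and Proposition~\ref{p:joint}, it is trace convex if and only if the machine does not halt. This proves (i).

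For (ii), take the machine found at the end of the proof of Theorem~\ref{t:spurious}. It does not halt, so $U$ is trace convex. By Lemma~\ref{l:compact}, the solution with $\tau(B)\le-\frac18$ is the law of a tuple in a tracial von Neumann algebra $\cN.$ By Proposition~\ref{p:joint}, $\tau\circ U$ is not convex on $\cN.$ For small $c>0,$ the trace of the uniformly trace convex potential $U+c\rho$ also fails to be convex on $\cN.$
\end{proof}

\end{document}
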